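\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Continuous Selection of Efficient and Envy-Free Allocations:\\ An Envy-Proof Guarantee Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can an efficient and envy-free outcome be chosen so that it varies continuously with preferences? Bogomolnaia, Moulin, Sandomirskiy, and Yanovskaya (2017) show that it cannot when four or more agents divide bads under additive utilities. Their theorem leaves out the case of three agents. We settle that case positively, for all continuous, convex, and strictly monotone preferences over any number of goods and bads. The construction rests on an \textit{envy-proof guarantee}: a feasible list of utility levels such that every allocation reaching them is envy-free. We also show that the impossibility for four agents holds with any two or more commodities, including in classical economies with goods only. A continuous, efficient, and envy-free rule therefore exists exactly when there are at most three agents. If the equal-division lower bound is also required, it exists exactly when there are two.
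\end{abstract}

\section{Introduction}

\subsection{Motivation and overview}

Efficiency and envy-freeness are the two basic requirements of fair division. In convex exchange economies they are compatible, because a competitive allocation from equal division has both properties \citep{foley,varian}. A planner needs more than compatibility, however. She must name one outcome for each reported preference profile. Since reports are imprecise, a small change in them should not cause a jump in anyone's welfare.

When the commodities are goods and preferences are homothetic, the competitive rule meets this demand, as it maximizes the product of utilities \citep{eisenberg}. In general there are several competitive allocations, and one may hope to find a continuous selection in the much larger set of efficient and envy-free allocations. \citet{bmsy17,bmsy19} show that this hope can fail. For bads under additive utilities, the set can be disconnected as soon as there are three agents, and it has no continuous selection when there are four or more. For two agents a continuous selection is easy to find. Two questions remain. What happens with three agents? And what happens in the classical model of goods with convex preferences?

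This paper answers both. We allow any finite collection of goods and bads and any continuous, convex, and strictly monotone preferences. With at least two commodities, the results are as follows.
\begin{itemize}
\item[(1)] For three agents there is an anonymous, continuous, efficient, and envy-free rule. For strictly convex preferences, it selects a single allocation that depends continuously on the profile.
\item[(2)] For four or more agents there is no continuous, efficient, and envy-free rule, whatever the mix of goods and bads.
\item[(3)] For three agents there is no such rule that also makes everyone at least as well off as at equal division.
\end{itemize}

The positive result is the main one. To obtain it, we treat fairness and efficiency separately. We first look for an \textit{envy-proof guarantee}, that is, feasible utility levels high enough that every allocation reaching them is envy-free. Any Pareto improvement on such a benchmark is again envy-free, so the remaining surplus can be shared out without further attention to envy.

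For two agents, the utilities of equal division form such a guarantee. For three, we use economies in which one agent is replaced by a clone of another. Requiring each agent's best replacement to generate exactly zero surplus gives three equations. They have a unique solution, and that solution is feasible and envy-proof. Prices play no role in the construction.

\subsection{Related literature}

The closest results are those of \citet{bmsy17,bmsy19}, recalled in Theorem~\ref{thm:bmsy}. Our negative results build on the disconnectedness that they discovered in problems with two bads. The new steps are to embed those problems in economies with arbitrary goods and bads and strictly convex preferences, and to let the equal-division lower bound do the work of a fourth agent. Our positive result has no counterpart in their analysis, and it is new even for additive bads.

Selections from the efficient and envy-free allocations are studied by \citet{dt} and surveyed by \citet{thomson}. \citet{dn} obtain a single-valued selection for two-agent exchange economies and note that their procedure has no straightforward generalization to more agents. \citet{mv} study the continuity of competitive equilibrium for linear goods. To our knowledge, no continuous selection was known for three agents with general convex preferences.

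Our construction uses three earlier ideas. The first is to compare an allocation with what a group containing duplicates could achieve. This goes back to \citet{ds}, and its connection with envy belongs to the literature on fairness and the core \citep{sv,varian}. \citet{moulin} uses clones to define welfare bounds. The second is that three bilateral Pareto frontiers determine at most one payoff vector, as in the three-player, three-cake problem of \citet{binmore}. The third is to make a benchmark efficient by adding a common surplus. This is the egalitarian solution of \citet{kalai} with the benchmark as disagreement point. For games with transferable utility it is the equal surplus sharing operator studied by \citet{fkn}. All the properties of these devices that we need are proved below.

Section~\ref{sec:pre} sets out the model. Section~\ref{sec:main} constructs the guarantee and the rule, and Section~\ref{sec:neg} gives the impossibility results. Section~\ref{sec:disc} discusses additive bads and other domains, and Section~\ref{sec:conc} concludes. The proofs are in the Appendix.

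\section{Preliminaries}\label{sec:pre}

Let $N=\{1,\dots,n\}$ be the set of agents, with $n\ge2$. The nonempty finite set $L$ of commodities is divided into a set $G$ of \textit{goods} and a set $B$ of \textit{bads}, either of which may be empty. One unit of each commodity must be distributed. A \textit{bundle} is an element of $X=[0,1]^L$, and an \textit{allocation} is a list $z\in X^N$ with $\sum_{i}z_i=\one$. The equal-division bundle is $e=\one/n$.

For $\tau\in[0,1]$, let $b(\tau)$ be the bundle with $\tau$ units of each good and $1-\tau$ units of each bad. Let $\U$ be the set of continuous and quasi-concave functions on $X$ that are strictly increasing in each good, strictly decreasing in each bad, and take the value $\tau$ at $b(\tau)$. Every continuous, convex, and strictly monotone preference has exactly one representation in $\U$. Utilities lie in $[0,1]$. The value $1$ is attained only at $b(1)$, and the value $0$ only at $b(0)$. We measure the distance between preferences by the supremum norm of these representations \citep[cf.][]{kannai}. Let $\U_{sc}\subseteq\U$ consist of the strictly quasi-concave functions.

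For a profile $u\in\U^N$, write $u(z)=(u_i(z_i))_{i\in N}$. An allocation $z$ is \textit{efficient} if no allocation $z'$ has $u(z')\ge u(z)$ and $u(z')\neq u(z)$. It is \textit{envy-free} if $u_i(z_i)\ge u_i(z_j)$ for all $i,j\in N$.

A \textit{rule} on a domain $\D$ is a map $F:\D^N\to\R^N$ such that each $F(u)$ equals $u(z)$ for some allocation $z$. Thus, as in \citet{bmsy17}, rules are single-valued in terms of welfare. We consider the following axioms.

\begin{itemize}
\item[] \textbf{Efficiency (E):} For all $u$, the allocations $z$ with $u(z)=F(u)$ are efficient.
\item[] \textbf{Envy-freeness (EF):} For all $u$, some allocation $z$ with $u(z)=F(u)$ is envy-free.
\item[] \textbf{Continuity (C):} $F$ is continuous.
\item[] \textbf{Anonymity (A):} Permuting the components of $u$ permutes those of $F(u)$ in the same way.
\item[] \textbf{Equal-division lower bound (ED):} For all $u$ and $i$, $F_i(u)\ge u_i(e)$.
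\end{itemize}

On $\U_{sc}$, a rule satisfying (E) determines a unique allocation, and (C) makes this allocation continuous in $u$ (Lemma~\ref{lem:closed}).

\begin{theorem}[\citealp{bmsy17}, Proposition 3]\label{thm:bmsy}
Suppose that $G=\emptyset$, $|L|\ge2$, and $n\ge4$. No rule on the domain of additive disutilities satisfies (E), (EF), and (C).
\end{theorem}

\section{An envy-proof guarantee}\label{sec_main}\label{sec:main}

An allocation $z$ \textit{meets} a target vector $t\in\R^N$ at $u$ if $u(z)\ge t$. Agent $i$ has \textit{slack} if $u_i(z_i)>t_i$. The \textit{surplus} of $u$ over $t$ is
\[
\sigma(u,t)=\max_{z}\ \min_{i\in N}\bigl(u_i(z_i)-t_i\bigr),
\]
where $z$ ranges over all allocations. Some allocation meets $t$ if and only if $\sigma(u,t)\ge0$. The function $\sigma$ is continuous, because
\[
|\sigma(u,t)-\sigma(u',t')|\le\max_i\|u_i-u_i'\|_\infty+\max_i|t_i-t_i'|.
\]

\begin{definition}
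A map $g:\U^N\to\R^N$ is an \textit{envy-proof guarantee} if, for every $u\in\U^N$,
\begin{itemize}
\item[(1)] some allocation meets $g(u)$ at $u$, and
\item[(2)] every allocation that meets $g(u)$ at $u$ is envy-free.
\end{itemize}
\end{definition}

A guarantee need not be efficient. We extend it by sharing the surplus equally:
\[
\Phi(g)(u)=g(u)+\sigma\bigl(u,g(u)\bigr)\one .
\]

\begin{lemma}\label{lem:ext}
If $g$ is an envy-proof guarantee, then $\Phi(g)$ is a rule satisfying (E), $\Phi(g)\ge g$, and every allocation with utilities $\Phi(g)(u)$ is envy-free. If $g$ is continuous or anonymous, so is $\Phi(g)$.
\end{lemma}

It therefore suffices to find a continuous envy-proof guarantee. For $n=2$, the map $g(u)=(u_1(e),u_2(e))$ is one. Indeed, an agent who weakly prefers her bundle to $e$ cannot strictly prefer the other bundle, since $e$ is the midpoint of the two (Lemma~\ref{lem:mix}).

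Now let $n=3$. For distinct $i,j\in N$, let $u^{i\leftarrow j}$ be the profile $u$ with $u_i$ replaced by $u_j$. Likewise, let $t^{i\leftarrow j}$ be the vector $t$ with $t_i$ replaced by $t_j$. In this \textit{clone economy}, agent $i$'s place is taken by a copy of agent $j$, who has $j$'s preferences and $j$'s target. Define
\[
s_i(u,t)=\max_{j\neq i}\ \sigma\bigl(u^{i\leftarrow j},t^{i\leftarrow j}\bigr).
\]
This is the largest surplus that the other two agents can generate by replacing agent $i$ with a clone of one of them. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n=3$. For every $u\in\U^N$, the system
\begin{equation}\label{eq:system}
s_1(u,t)=s_2(u,t)=s_3(u,t)=0
\end{equation}
has exactly one solution $t=g^*(u)$ in $[0,1]^3$. The map $g^*$ is a continuous and anonymous envy-proof guarantee. Consequently, $\Phi(g^*)$ satisfies (E), (EF), (C), and (A) on $\U$.
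\end{theorem}

The proof, given in Appendix~\ref{app:main}, has three main parts. First, suppose that an allocation meets $t$ and agent $j$ envies agent $i$. The same bundles then meet the targets of the clone economy $i\leftarrow j$, with slack for the clone. The slack can be spread to everyone, which contradicts $s_i(u,t)=0$.

Second, $t$ can be met in the original economy. Each agent has a replacement with zero surplus, and these replacements contain a cycle. In the clone economies along the cycle, all three preferences occur equally often. Averaging their allocations gives an allocation of the original economy.

Third, each equation involves only two targets, and along it one target falls when the other rises. Around a triangle, this leaves room for at most one solution. Uniqueness then gives continuity.

\begin{example}
There are two bads, and the marginal disutilities of the three agents are $(1,3)$, $(2,2)$, and $(3,1)$. We express targets as ceilings on these disutilities. The solution of \eqref{eq:system} is $(4/5,\,6/5,\,4/5)$.

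To see this, consider first two copies of agent 1 together with agent 3. It is efficient for the copies to share the first bad and $1/5$ of the second, and everyone then bears $4/5$. The economy with two copies of agent 3 and agent 1 is symmetric to this one. Next, if agent 1 bears $4/5$, two copies of agent 2 can bear $6/5$ each and no less. If instead two copies of agent 1 bear $4/5$ each, agent 2 must bear at least $8/5$. Hence $s_2=s_3=0$, and $s_1=0$ by symmetry.

The rule $\Phi(g^*)$ lowers each ceiling by $2/25$ and selects
\[
z_1=(18/25,\ 0),\qquad z_2=(7/25,\ 7/25),\qquad z_3=(0,\ 18/25).
\]
\end{example}

\section{The limits of continuous selection}\label{sec:neg}

With a single commodity, equal division satisfies all our axioms. With two or more, Theorem~\ref{thm:main} cannot be extended to a larger number of agents. The sets $G$ and $B$ are arbitrary in the next two results, so the classical case $B=\emptyset$ is included.

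\begin{theorem}\label{thm:four}
Let $|L|\ge2$ and $\U_{sc}\subseteq\D\subseteq\U$. A rule on $\D$ satisfying (E), (EF), and (C) exists if and only if $n\le3$.
\end{theorem}

For general convex preferences, (EF) does not imply (ED). Requiring both lowers the threshold by one.

\begin{theorem}\label{thm:ed}
Let $|L|\ge2$ and $\U_{sc}\subseteq\D\subseteq\U$. A rule on $\D$ satisfying (E), (EF), (C), and (ED) exists if and only if $n=2$.
\end{theorem}

Each of the three axioms in Theorem~\ref{thm:four} is needed for the impossibility. Equal division satisfies (EF) and (C). Giving all goods to agent 1 and all bads to agent 2 satisfies (E) and (C). When $B=\emptyset$, a selection from the competitive allocations from equal division satisfies (E) and (EF).

The two impossibilities have a common proof, given in Appendix~\ref{app:neg}. We choose preferences under which the problem reduces to dividing two burdens, $x$ and $y$. Suppose that agents 1 and 2 both find $x$ light, and agent 1 finds it lighter. If agent 1 bears any of $y$, efficiency makes her bear all of $x$. Agent 2 then envies her unless her share of $y$ is substantial. So agent 1's share of $y$ cannot move continuously to zero.

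The same holds, with the burdens exchanged, for two agents who find $y$ light. Approaching one profile along two different paths then forces two incompatible outcomes. Under (ED), a single agent with a kink at $e$ can serve as the second member of both pairs.

\section{Discussion}\label{sec:disc}

\subsection{Additive bads}

Let $G=\emptyset$. Additive preferences are represented by $u_i(q)=1-d_i\cdot q$, where the vector $d_i\ge0$ of marginal disutilities sums to one. Continuity then means continuity in the vectors $d_i$. Such a function belongs to $\U$ exactly when $d_i$ is strictly positive, although the axioms make sense in either case. The next result completes Theorem~\ref{thm:bmsy}. It also shows that strict monotonicity cannot be dropped from Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:add}
Let $G=\emptyset$ and $|L|\ge2$.
\begin{itemize}
\item[(1)] On the domain of strictly positive additive disutilities, a rule satisfying (E), (EF), and (C) exists if and only if $n\le3$. For $n\le3$, it can be chosen to satisfy (A) and (ED) as well.
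\item[(2)] If zero marginal disutilities are allowed, no rule satisfies (E), (EF), and (C) for any $n\ge3$.
\end{itemize}
\end{theorem}

The three-agent case thus turns on whether a bad may be harmless to someone.\footnote{The introductory discussion in the preprint of \citet{bmsy17} mentions three or more agents, whereas their Proposition 3 requires four. Theorem~\ref{thm:add} shows that the three-agent statement is true when zeros are allowed and false otherwise.}

\subsection{Other domains}

Theorem~\ref{thm:main} uses convexity to average allocations, and strict monotonicity to pass slack from one agent to another. It does not cover commodities that some agents like and others dislike. Nor does it cover the assignment of lotteries under unit demand \citep{hz}, where an agent may be satiated. In these models slack need not be transferable, and we leave the corresponding thresholds open.

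\section{Concluding remarks}\label{sec:conc}

We have determined the numbers of agents for which efficient and envy-free outcomes can be selected continuously in convex economies with goods and bads. For three agents, no-envy can be enforced by individual utility guarantees that vary continuously with preferences, and efficiency is then obtained by sharing the surplus. For four or more agents and at least two commodities, no continuous selection exists. By Lemma~\ref{lem:ext}, no continuous envy-proof guarantee exists there either. In larger groups, a planner who wants continuity must restrict preferences or relax efficiency or no-envy.

\appendix
\numberwithin{lemma}{section}
\setcounter{lemma}{0}

\section{Proofs in Section \ref{sec:main}}\label{app:main}

\begin{lemma}\label{lem:mix}
Let $v\in\U$, $q,q'\in X$, and $0<\alpha\le1$. If $v(q)>\tau$ and $v(q')\ge\tau$, then $v(\alpha q+(1-\alpha)q')>\tau$.
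\end{lemma}

\begin{proof}
If $v(q')>\tau$, this is quasi-concavity. Otherwise $v(q)>v(q')$, so for some commodity $a$, either $a\in G$ and $q_a>q'_a$, or $a\in B$ and $q_a<q'_a$. Let $w$ be the vector with $w_a=q_a-q'_a$ and all other coordinates zero. For small $\delta>0$, the bundles $q-\delta(1-\alpha)w$ and $q'+\delta\alpha w$ lie in $X$. Both have utility above $\tau$, the first by continuity and the second by strict monotonicity. Their average with weights $\alpha$ and $1-\alpha$ is $\alpha q+(1-\alpha)q'$, so quasi-concavity gives the claim.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $u\in\U^N$ and $\sigma(u,t)=0$. Suppose that either
\begin{itemize}
\item[(a)] some envy-free allocation meets $t$, or
\item[(b)] $n=3$ and $t\in[0,1)^3$.
\end{itemize}
Then every allocation $z$ that meets $t$ satisfies $u(z)=t$.
\end{lemma}

\begin{proof}
Let $S$ be the set of agents who have slack at some allocation meeting $t$, and let $T=N\setminus S$. Suppose that $S\ne\emptyset$. For each $i\in S$, choose an allocation that meets $t$ with slack for $i$. Let $z$ be any allocation meeting $t$, and let $\bar z$ be the average of $z$ and the chosen allocations. By quasi-concavity and Lemma~\ref{lem:mix}, $\bar z$ meets $t$ with slack for every member of $S$. Since $\sigma(u,t)=0$, we have $T\ne\emptyset$.

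Take $i\in S$ and $k\in T$. If $i$ held a positive amount of a good at $\bar z$, a small transfer of it to $k$ would still meet $t$ and would give $k$ slack. The same would follow from a small transfer from $k$ to $i$ of a bad held by $k$. Both contradict $k\in T$. Hence at $\bar z$, and therefore at $z$, the members of $S$ hold no goods and the members of $T$ hold no bads.

In case (a), take $z$ envy-free. For $i\in S$ and $k\in T$, the bundle $z_k$ has at least as much of every good as $z_i$, and at most as much of every bad. Since $i$ does not envy $k$, strict monotonicity gives $z_i=z_k$. This common bundle contains neither goods nor bads. Thus all bundles are zero, which is infeasible.

In case (b), one of $S$ and $T$ is a singleton. If $S=\{i\}$, then $\bar z_i=b(0)$, so $u_i(\bar z_i)=0\le t_i$ and $i$ has no slack. If $T=\{k\}$, then $\bar z_k=b(1)$, so $u_k(\bar z_k)=1>t_k$ and $k$ has slack. Either is a contradiction. Hence $S=\emptyset$.
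\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ext}]
Fix $u$ and let $t=\Phi(g)(u)$. Since some allocation meets $g(u)$, we have $t\ge g(u)$. Moreover $\sigma(u,t)=0$, so some allocation meets $t$. Every allocation meeting $t$ also meets $g(u)$ and is therefore envy-free. By Lemma~\ref{lem:transfer}(a), every such allocation has utilities exactly $t$. Thus $t$ is attained and is not Pareto dominated. The last statement holds because $\sigma$ is continuous and is unchanged when the agents are renamed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $u$ and write $s_i(t)$ for $s_i(u,t)$. Throughout, $i,j,k$ denote the three agents in some order.

\medskip\noindent\textit{Step 1: A solution exists.}
Let $t\in[0,1]^3$. If $t_k=1$, then $s_i(t)\le0$, because agent $k$ is present with target $1$ in both economies that define $s_i$. If $t_k=0$, then $s_i(t)\ge0$. Indeed, in the economy $i\leftarrow k$ we can give $b(1)$ to agent $j$ and let the two copies of $k$ share the bads.

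Reading indices modulo $3$, define a continuous map of $[0,1]^3$ into itself by
\[
\Psi_k(t)=\min\bigl\{1,\ \max\{0,\ t_k+s_{k+1}(t)\}\bigr\}.
\]
By Brouwer's theorem it has a fixed point $t$. If $0<t_k<1$, then $s_{k+1}(t)=0$. If $t_k=0$, the fixed-point equation gives $s_{k+1}(t)\le0$, and if $t_k=1$, it gives $s_{k+1}(t)\ge0$. In both cases the previous paragraph gives the opposite inequality. Hence $t$ solves \eqref{eq:system}.

\medskip\noindent\textit{Step 2: Every solution $t\in[0,1]^3$ lies in $[0,1)^3$.}
Suppose that $t_k=1$. Let $\hat q$ be the bundle with no goods and one half of every bad. Since $s_i(t)=0$, some allocation meets the targets in the economy $i\leftarrow j$ or in the economy $i\leftarrow k$. Every copy of $k$ must receive $b(1)$ in it.

In the first economy, the average bundle of the two copies of $j$ is then $\hat q$, so $t_j\le u_j(\hat q)$ by quasi-concavity. In the second, $j$ receives $b(0)$, so $t_j\le0\le u_j(\hat q)$. The bundle $e=\one/3$ has more of every good and less of every bad than $\hat q$. Hence $t_j<u_j(e)$. Exchanging $i$ and $j$ gives $t_i<u_i(e)$. Equal division now shows that $s_k(t)>0$, a contradiction.

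By Step 2 and Lemma~\ref{lem:transfer}(b), applied to the clone economies, every solution $t\in[0,1]^3$ has the following property:
\begin{equation}\label{eq:noslack}
\text{for all $i\ne j$, no allocation meets $t^{i\leftarrow j}$ at $u^{i\leftarrow j}$ with slack for some agent.}
\end{equation}
Indeed, $\sigma(u^{i\leftarrow j},t^{i\leftarrow j})\le0$ by \eqref{eq:system}, and it equals zero if any allocation meets these targets.

\medskip\noindent\textit{Step 3: The solution is unique.}
Let $t\neq t'$ be solutions in $[0,1]^3$. Of the three numbers $t'_l-t_l$, either two are nonnegative with one of them positive, or two are nonpositive with one of them negative. After exchanging $t$ and $t'$ if necessary, we may therefore assume that $t'_j>t_j$ and $t'_k\ge t_k$. Since $s_i(t')=0$, there are $l\in\{j,k\}$ and an allocation that meets $(t')^{i\leftarrow l}$ at $u^{i\leftarrow l}$. This allocation meets $t^{i\leftarrow l}$ with slack for $j$, contrary to \eqref{eq:noslack}. We write $t=g^*(u)$ from now on.

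\medskip\noindent\textit{Step 4: Some allocation meets $t$ at $u$.}
For each $i$, choose $\pi(i)\ne i$ and an allocation $z^i$ that meets $t^{i\leftarrow\pi(i)}$ at $u^{i\leftarrow\pi(i)}$. The map $\pi:N\to N$ has a cycle. Let $K$ be its set of members, so that $\pi$ permutes $K$.

For $i\in K$, give the bundle $z^i_l$ the label $l$ if $l\ne i$, and give $z^i_i$ the label $\pi(i)$. A bundle with label $l$ gives agent $l$ utility at least $t_l$. Since $\pi$ permutes $K$, each label occurs exactly $|K|$ times among these $3|K|$ bundles. Let $z_l$ be the average of the bundles with label $l$. Then
\[
\sum_{l\in N}z_l=\frac1{|K|}\sum_{i\in K}\sum_{l\in N}z^i_l=\one ,
\]
and $u_l(z_l)\ge t_l$ for every $l$ by quasi-concavity.

\medskip\noindent\textit{Step 5: Every allocation that meets $t$ at $u$ is envy-free.}
Suppose that $z$ meets $t$ and $u_j(z_i)>u_j(z_j)$. Then $u_j(z_i)>t_j$. Hence $z$ meets $t^{i\leftarrow j}$ at $u^{i\leftarrow j}$ with slack for the clone, contrary to \eqref{eq:noslack}.

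\medskip\noindent\textit{Step 6: $g^*$ is continuous and anonymous.}
Let $u^\nu\to u$. Each $s_i$ is continuous in $(u,t)$, so every cluster point of $g^*(u^\nu)$ solves \eqref{eq:system} at $u$. By Step 3 and the compactness of $[0,1]^3$, we have $g^*(u^\nu)\to g^*(u)$. Renaming the agents permutes the equations in \eqref{eq:system}, so uniqueness also gives anonymity. The last statement of the theorem follows from Lemma~\ref{lem:ext}.
\end{proof}

\section{Proofs in Section \ref{sec:neg}}\label{app:neg}

\begin{lemma}\label{lem:closed}
\begin{itemize}
\item[(a)] Let $u^\nu\to u$ in $\U^N$ and $z^\nu\to z$. If each $z^\nu$ is efficient and envy-free at $u^\nu$, then $z$ is efficient and envy-free at $u$.
\item[(b)] Let $F$ satisfy (E) and (C) on $\U_{sc}$. For each $u$ there is exactly one allocation with utilities $F(u)$, and it is continuous in $u$.
\end{itemize}
\end{lemma}

\begin{proof}
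(a) The no-envy inequalities pass to the limit. Efficiency gives $\sigma(u^\nu,u^\nu(z^\nu))=0$, so $\sigma(u,u(z))=0$. By Lemma~\ref{lem:transfer}(a), $z$ is efficient.

(b) The midpoint of two different allocations with utilities $F(u)$ would Pareto dominate them. This proves uniqueness. If $u^\nu\to u$, every cluster point of the selected allocations has utilities $F(u)$ at $u$. It is therefore the allocation selected at $u$.
\end{proof}

\subsection*{Reduction to two burdens}

Let $n\ge3$ and $|L|\ge2$. Define the \textit{burden} of commodity $a$ in a bundle $q$ by
\[
\beta_a(q)=\begin{cases}q_a,&a\in B,\\ 1-(n-1)q_a,&a\in G.\end{cases}
\]
Fix $a_0\in L$. Let $x(q)=\beta_{a_0}(q)$, and let $y(q)$ be the average of $\beta_a(q)$ over $a\ne a_0$. For an allocation $z$, write $x_i=x(z_i)$ and $y_i=y(z_i)$. Then $\sum_ix_i=\sum_iy_i=1$, and $x(e)=y(e)=1/n$.

Conversely, any nonnegative numbers $x_i,y_i$ with $\sum_ix_i=\sum_iy_i=1$ arise from an allocation. It suffices to give agent $i$ the burden $x_i$ of $a_0$ and the burden $y_i$ of every other commodity.

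Set
\[
\eps=\frac1{4n},\qquad \eta=\frac{\eps^2}{10},\qquad h(\xi)=\max\{\xi,\eta\xi\},\qquad I=\Bigl[\frac\eps2,\frac2\eps\Bigr].
\]
For $r>0$, define the \textit{cost functions}
\[
c^r(q)=\frac{r\,h(x(q))+h(y(q))}{1+r},\qquad c^*(q)=\max\{c^{\eps}(q),c^{1/\eps}(q)\}.
\]
These are continuous, convex, and strictly increasing in every burden. An agent who minimizes one of them thus has a preference represented in $\U$. Exchanging $x$ and $y$ turns $c^r$ into $c^{1/r}$ and leaves $c^*$ unchanged, and $I$ is invariant under $r\mapsto1/r$.

\begin{lemma}\label{lem:nonneg}
Suppose that each agent has the cost function $c^*$ or some $c^r$ with $r\in I$. Then every efficient and envy-free allocation has $x_i\ge0$ and $y_i\ge0$ for all $i$.
\end{lemma}

\begin{proof}
Suppose that $x_i<0$, and choose $j$ with $x_j>0$. Since $j$ does not envy $i$, we have $y_j<y_i$. So for some $a\ne a_0$, agent $j$ has a lower burden of $a$ than agent $i$. For small $\alpha,\gamma>0$, it is therefore feasible to shift $\alpha$ units of $x$ from $j$ to $i$ and $\gamma$ units of $y$ from $i$ to $j$. This only moves their quantities of $a_0$ and of $a$ toward each other.

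Let $\kappa_i$ be the left derivative of $h$ at $y_i$, and $\kappa_j$ its right derivative at $y_j$. By convexity, $0<\kappa_j\le\kappa_i$. Take $\gamma=\eps\alpha/(4\kappa_i)$, with $\alpha$ so small that no kink of $h$ is crossed. For every $r\in I$, the quantity $r\,h(x)+h(y)$ changes by
\begin{align*}
r\eta\alpha-\kappa_i\gamma&\le\frac{\eps\alpha}5-\frac{\eps\alpha}4<0\quad\text{for agent $i$},\\
-r\alpha+\kappa_j\gamma&\le-\frac{\eps\alpha}2+\frac{\eps\alpha}4<0\quad\text{for agent $j$}.
\end{align*}
Both agents gain, which contradicts efficiency. The case $y_i<0$ is the same with $x$ and $y$ exchanged.
\end{proof}

\begin{lemma}\label{lem:gap}
Suppose that agent $1$ has the cost function $c^{\eps/2}$ and each agent $i\ge3$ has $c^{r_i}$ with $r_i\ge\eps$. Let $z$ be efficient and envy-free, with all $x_i,y_i\ge0$. Assume that either
\begin{itemize}
\item[(i)] agent $2$ has the cost function $c^\eps$, or
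\item[(ii)] $n=3$, agent $2$ has the cost function $c^*$, and $c^*(z_2)\le c^*(e)$.
\end{itemize}
If $y_1>0$, then $x_1=1$ and $y_1>3/(4n)$. Moreover, if $r_i=\eps$ for all $i\ge3$, then $y_1>0$.
\end{lemma}

\begin{proof}
In case (ii), note first that $c^\eps(z_2)\le c^*(e)=1/3$, so $y_2\le(1+\eps)/3$.

Let $y_1>0$, and suppose that $x_j>0$ for some $j\ne1$. Shift $\alpha$ units of $x$ from $j$ to $1$, and $3\eps\alpha/4$ units of $y$ from $1$ to $j$. For small $\alpha>0$, all the numbers remain nonnegative, so they arise from an allocation. Agent $1$ gains because $\eps/2<3\eps/4$. Agent $j$ gains because the shift lowers $c^r$ for every $r\ge\eps$. This contradicts efficiency, so $x_1=1$.

The other agents now bear only $y$, and no-envy gives $y_2=\dots=y_n$. Thus $y_1+(n-1)y_2=1$. In case (i), agent $2$ does not envy agent $1$, so $y_2\le\eps+y_1$ and $1\le ny_1+(n-1)\eps$. In case (ii), $y_1=1-2y_2\ge(1-2\eps)/3$. In both cases,
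\[
y_1>\frac1n-\eps=\frac3{4n}.
\]

Finally, let $r_i=\eps$ for all $i\ge3$, and suppose that $y_1=0$. An agent $i$ with cost function $c^\eps$ does not envy agent $1$, so $y_i\le\eps x_1\le\eps$. Hence $\sum_iy_i$ is at most $(n-1)\eps$ in case (i), and at most $(1+\eps)/3+\eps$ in case (ii). Both bounds are below $1$, a contradiction.
\end{proof}

\subsection*{Two paths to the same profile}

Define a profile of cost functions by
\[
P=\begin{cases}
\bigl(c^{\eps/2},\,c^{\eps},\,c^{1},\dots,c^{1},\,c^{1/\eps},\,c^{2/\eps}\bigr),&n\ge4,\\[1mm]
\bigl(c^{\eps/2},\,c^{*},\,c^{2/\eps}\bigr),&n=3,
\end{cases}
\]
where $c^1$ occurs $n-4$ times. In $P$, each agent $i\ge3$ has a cost function $c^{r_i}$ with $r_i\in[\eps,2/\eps]$. For $\theta\in[0,1]$, obtain $P(\theta)$ from $P$ by replacing these $r_i$ with $(1-\theta)\eps+\theta r_i$.

Obtain $P'(\theta)$ from $P(\theta)$ by exchanging $x$ and $y$ and renaming agent $i$ as $n+1-i$. Then $P(1)=P'(1)=P$. The proof of Lemma~\ref{lem:gap} treats only the numbers $x_i,y_i$, so the lemma applies to $P'(\theta)$ after the same exchange and renaming.

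\begin{proof}[Proof of Theorems \ref{thm:four} and \ref{thm:ed}]
For $n=2$, apply Lemma~\ref{lem:ext} to $g(u)=(u_1(e),u_2(e))$. The resulting rule satisfies (E), (EF), (C), (A), and (ED). For $n=3$, Theorem~\ref{thm:main} gives a rule satisfying (E), (EF), and (C). Both rules can be restricted to $\D$.

It remains to rule out a rule $F$ on $\U_{sc}$ satisfying (E), (EF), and (C) when $n\ge4$, and one satisfying (ED) as well when $n=3$. Suppose that such an $F$ exists. Call an allocation \textit{admissible} if it is efficient and envy-free and, when $n=3$, gives every agent at least the utility of $e$. By Lemma~\ref{lem:closed}(a) and continuity, limits of admissible allocations are admissible at the limit profile. By Lemmas~\ref{lem:nonneg} and~\ref{lem:gap}:
\begin{itemize}
\item[(1)] no admissible allocation at any $P(\theta)$ has $y_1=1/(2n)$;
\item[(2)] every admissible allocation at $P(0)$ has $y_1>1/(2n)$.
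\end{itemize}

For $\zeta\in[0,1]$, add $\zeta\sum_{a\in L}\exp(\beta_a(q))$ to each cost function in $P(\theta)$. Let $u^{\theta,\zeta}\in\U^N$ represent the resulting preferences. For $\zeta>0$, the costs are strictly convex, so $u^{\theta,\zeta}\in\U_{sc}^N$.

An agent's utility for $q$ is the unique $\tau\in[0,1]$ at which $b(\tau)$ and $q$ have the same cost. This $\tau$ is jointly continuous in $(\theta,\zeta,q)$. By compactness, $u^{\theta,\zeta}$ is continuous in $(\theta,\zeta)$ for the supremum norm.

For $\zeta>0$, let $z(\theta,\zeta)$ be the allocation selected by $F$ at $u^{\theta,\zeta}$. It is admissible, and it is continuous in $\theta$ by Lemma~\ref{lem:closed}(b). For all sufficiently small $\zeta>0$, no $z(\theta,\zeta)$ has $y_1=1/(2n)$, and $z(0,\zeta)$ has $y_1>1/(2n)$. Otherwise, a convergent subsequence with $\zeta\to0$ would contradict (1) or (2). By the intermediate value theorem, $z(1,\zeta)$ has $y_1>1/(2n)$ for all small $\zeta>0$.

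Apply the same argument to $P'(\theta)$, with the same added term. This path ends at the same profile $u^{1,\zeta}$. Hence $z(1,\zeta)$ also has $x_n>1/(2n)$ for all small $\zeta>0$.

Letting $\zeta\to0$ along a subsequence gives an admissible allocation at $P$ with $y_1>0$ and $x_n>0$. By Lemmas~\ref{lem:nonneg} and~\ref{lem:gap}, all its $x_i$ are nonnegative and $x_1=1$. This contradicts $\sum_ix_i=1$.
\end{proof}

\section{Proofs in Section \ref{sec:disc}}

\begin{proof}[Proof of Theorem \ref{thm:add}]
Since $G=\emptyset$, all burdens are nonnegative, and each $c^r$ is additive with strictly positive coefficients. In case (i) of Lemma~\ref{lem:gap}, let $D=\eps x_1/2+y_1$. This number is a fixed affine function of agent $1$'s utility, and the lemma gives
\begin{equation}\label{eq:gap}
D\le\frac1{8n}\ \text{ if }y_1=0,\qquad D>\frac3{4n}\ \text{ if }y_1>0.
\end{equation}

(1) For $n\le3$, restrict the rules constructed above to the additive domain. They satisfy (ED) there, because averaging agent $i$'s no-envy inequalities gives $u_i(z_i)\ge u_i(e)$.

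For $n\ge4$, the impossibility is that of Theorem~\ref{thm:bmsy}. We check that strictly positive disutilities suffice for it. Suppose that a rule satisfies the three axioms, and let $z$ be an envy-free allocation with the utilities that it selects at $P$. At $P(0)$ the rule gives $D>3/(4n)$. By (C) and \eqref{eq:gap}, this remains true along $P(\theta)$, so $z$ has $y_1>0$. The path $P'(\theta)$ likewise gives $x_n>0$. This contradicts Lemma~\ref{lem:gap}.

(2) Give agent $1$ the cost function $c^{\eps/2}$, and agent $3$ the cost function $(x+\rho y)/(1+\rho)$ with $\rho\in[0,1/\eps]$. Give all other agents $c^\eps$. For $\rho>0$, agent $3$'s cost function is $c^{1/\rho}$ with $1/\rho\ge\eps$, so \eqref{eq:gap} applies.

Suppose that a rule satisfies the three axioms. At $\rho=1/\eps$, Lemma~\ref{lem:gap} gives $D>3/(4n)$. By (C) and \eqref{eq:gap}, this holds for every $\rho>0$. At $\rho=0$, all bads other than $a_0$ are harmless to agent $3$. Efficiency then requires $y_1=0$, so $D\le1/(8n)$. This contradicts (C).
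\end{proof}

\end{document}
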